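\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\meas}{meas}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Escaping sets of measure zero]{Escaping sets of measure zero and products of cosines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui gave a criterion for the escaping set of a function in the Eremenko--Lyubich class to have measure zero, and used it to show that a growth condition of Aspenberg and Bergweiler is essentially sharp. We give short proofs of both results. The criterion follows by adding up the areas of a family of disjoint sets, without a covering lemma or a quasiconformal conjugacy. The example is a product of cosines, and a single elementary inequality controls both its growth and the region where it is bounded.
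\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f$ be a transcendental entire function. Its \emph{escaping set} is
\[
\I(f)=\{z\in\C: f^n(z)\to\infty\},
\]
and its \emph{singular set} $S(f)$ is the closure of the set of critical and finite asymptotic values. The functions with bounded singular set form the \emph{Eremenko--Lyubich class} $\B$. In this class the area of $\I(f)$ may be positive, as McMullen \cite{McM} showed for the sine family. It may also be zero: by a theorem of Eremenko and Lyubich \cite[Theorem 7]{EL}, this happens whenever $f$ is bounded in a sector.

Aspenberg and Bergweiler \cite{AB} found that slow growth forces positive area. Write $E(x)=e^x$ and $M(r,f)=\max_{|z|=r}|f(z)|$. Fix $0<\beta<1/e$, let $\xi$ be the repelling real fixed point of $E_\beta(x)=e^{\beta x}$, and let $\lambda>1$ be its multiplier. The linearizing coordinate at $\xi$, normalized by $\Phi(\xi)=0$ and $\Phi'(\xi)=1$, extends to an increasing unbounded function on $[\xi,\infty)$ with
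\begin{equation}\label{schroeder}
\Phi(E_\beta(x))=\lambda\Phi(x).
\end{equation}
Their theorem says that $\area\I(f)>0$ if $f\in\B$, the set $\{z:|f(z)|>R\}$ has $q$ components for some $R>0$, and
\begin{equation}\label{ab}
\log\log M(r,f)\le\Big(\frac q2+\frac1{\Phi(r)}\Big)\log r\quad\text{for large } r.
\end{equation}
The main result of Cui \cite{Cui} shows that there is very little room for improvement.

\begin{theorem}[Cui]\label{main}
Some $f\in\B$ satisfies $\area\I(f)=0$ and
\[
\log\log M(r,f)\le\Big(\frac12+\frac1{\log\Phi(r)}\Big)\log r+O(1)\quad\text{as } r\to\infty.
\]
\end{theorem}

Our purpose is to give a short proof of this theorem. We obtain it in the following more general form. Powers of $E$ and of $\log$ denote iterates.

\begin{theorem}\label{general}
Let $\varepsilon:[0,\infty)\to(0,1]$ be non-increasing. Suppose that, for some $N\in\mathbb N$,
\begin{equation}\label{eps}
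\sum_{k}\varepsilon(E^k(0))=\infty\qquad\text{and}\qquad \varepsilon(r)\log r\ge\log^N r\ \text{ for large } r.
\end{equation}
Then some $f\in\B$ satisfies $\area\I(f)=0$ and
\begin{equation}\label{growth}
\log\log M(r,f)\le\Big(\frac12+\varepsilon(r)\Big)\log r+O(1)\quad\text{as } r\to\infty.
\end{equation}
\end{theorem}

A similar statement appears in \cite[Theorem 1.2]{Cui}, with the condition $\varepsilon'(r)r\log r\to0$ in place of monotonicity and our lower bound. We need no differentiability. Some lower bound on $\varepsilon(r)\log r$, however, has to be assumed in either version; see Remark \ref{necessary}.

As in \cite{Cui}, the area is controlled by a general criterion. For $f\in\B$, choose $r_0$ with $S(f)\subset D(0,r_0)$ and set
\[
\theta(r)=\meas\{t\in[0,2\pi]:|f(re^{it})|<r_0\}.
\]
We call $f\in\B$ \emph{hyperbolic} if each point of $S(f)$ lies in the basin of an attracting cycle. The Julia and Fatou sets are denoted by $\J(f)$ and $\F(f)$.

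\begin{theorem}[Cui]\label{criterion}
Let $f\in\B$ have finite order. Assume that $\theta(r)\ge\theta_0(r)$ for large $r$, where $\theta_0$ is non-increasing and
\begin{equation}\label{div}
\sum_k\theta_0(E^k(0))=\infty.
\end{equation}
Then $\area\I(f)=0$. If $f$ is also hyperbolic, then $\area\J(f)=0$.
\end{theorem}

In \cite[Theorem 1.3]{Cui} the last assertion is stated for functions of disjoint type, that is, hyperbolic functions with connected Fatou set.

Cui's proof of the criterion applies a Vitali covering lemma at each step of the iteration, inside a shrinking sequence of squares. This handles certain functions of disjoint type, and Rempe's conjugacy theorem \cite{Rem} then gives the general case. His example is a canonical product. Its analysis requires estimates for $\Phi'$, proximate orders, and an asymptotic formula with error term that remains valid near the zeros.

We need none of these tools. We keep the idea, used in \cite{McM,EL,Cui}, of pulling back with bounded distortion the set where $f$ is small. But we pull back the squares of one fixed grid, so that the resulting gaps are pairwise disjoint and their areas can simply be added, as in the Borel--Cantelli lemma. Our example is
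\[
f(z)=\prod_{j=1}^\infty\Big(\cos\frac{\sqrt z}{2^j}\Big)^{m_j}
\]
with explicit integers $m_j$. No factor can be large near the positive axis, and on each circle one factor is small enough there to outweigh all the others. Products of dilated trigonometric functions are a classical device in Fourier analysis; compare Ingham \cite{Ing} and Jessen and Wintner \cite{JW}.

For a survey of the area of escaping sets, see \cite[Section 9.2]{BR}. Bergweiler and Cui \cite{BC} recently constructed functions of every positive order whose escaping sets have measure zero, also using products with zeros of high multiplicity. Their new examples have order less than $1/2$ and therefore lie outside $\B$.

\medskip
\noindent\textbf{\textit{Structure of the article.}} Section 2 lists the classical results that we use. Theorem \ref{criterion} is proved in Section 3, and Theorems \ref{general} and \ref{main} in Section 4. Section 5, which is not needed for these results, adapts the argument to Cui's criterion for infinite order.

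\section{Preliminaries}

\subsection{Notation and classical results}
We write $D(a,r)$ for the open disk with centre $a$ and radius $r$, and $dA$ for area measure. We use Koebe's one-quarter and distortion theorems \cite[Section 1.3]{Pom}. The latter says that if $\phi$ is univalent in a domain $G$ and $G'\subset G$ is compact, then
\[
|\phi'(u)|\le K|\phi'(v)|\quad\text{for } u,v\in G',
\]
where $K$ depends only on the pair $(G,G')$ up to similarity.

By the Denjoy--Carleman--Ahlfors theorem \cite[Chapter 5]{GO}, an entire function $f$ of finite order has finitely many asymptotic values, and each set $\{z:|f(z)|>R\}$ has finitely many components. For standard facts about Julia sets we refer to \cite{Ber}.

\subsection{Logarithmic change of variables}
Let $f\in\B$ and $S(f)\cup\{f(0)\}\subset D(0,e^R)$, with $R>0$. Put
\[
W=\{\zeta:|f(e^\zeta)|>e^R\},\qquad H=\{w:\re w>R\}.
\]
Eremenko and Lyubich \cite[Section 2 and Lemma 1]{EL} showed that there is a holomorphic map $F:W\to H$ with $e^{F(\zeta)}=f(e^\zeta)$ which maps each component of $W$ conformally onto $H$, and that every inverse branch $\psi:H\to W$ satisfies
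\begin{equation}\label{contract}
|\psi'(w)|\le\frac{4\pi}{\re w-R}.
\end{equation}

\section{Proof of Theorem \ref{criterion}}

We begin with a statement that holds for every function in $\B$.

\begin{theorem}\label{sum}
If $f\in\B$, then $\sum_n\theta(|f^n(z)|)<\infty$ for almost every $z\in\I(f)$.
\end{theorem}

\begin{proof}
Increasing $r_0$ increases $\theta$, so we may take $r_0=e^R$ with $R$ as in Section 2.2. Put $h(w)=\theta(e^{\re w})$. Let $X$ be the set of all $\zeta$ such that $F^n(\zeta)$ is defined and $\re F^n(\zeta)\ge R+40$ for every $n\ge0$. Each escaping point has an iterate in $\exp X$. Images of null sets under $\exp$ and preimages of null sets under $f$ are null. It therefore suffices to show that
\begin{equation}\label{goal}
\sum_{n=1}^\infty\int_Y h\circ F^n\,dA<\infty\quad\text{for } Y=X\cap D(0,\rho)\text{ and every }\rho>0.
\end{equation}

Tile the plane by half-open squares of side $2\pi$, with sides parallel to the axes. A vertical segment of length $2\pi$ with real part $x$ meets $\C\setminus W$ in a set of length at least $\theta(e^x)$. Hence every tile $Q$ satisfies
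\begin{equation}\label{tile}
\int_Q h\,dA\le2\pi\area(Q\setminus W).
\end{equation}

Let $\zeta\in Y$ and $n\ge1$. Write $\zeta_k=F^k(\zeta)$, and let $\psi_k$ be the inverse branch of $F$ taking $\zeta_k$ to $\zeta_{k-1}$. By \eqref{contract} we have $|\psi_k'|<1$ in $D(\zeta_k,20)$, so $\psi_k$ maps this disk into $D(\zeta_{k-1},20)$. Thus
\[
\phi=\psi_1\circ\dots\circ\psi_n:D(\zeta_n,20)\to D(\zeta,20)
\]
is a univalent inverse branch of $F^n$. The tile $Q$ containing $\zeta_n$ lies in $D(\zeta_n,10)$, so $\sup_Q|\phi'|\le K\inf_Q|\phi'|$ with an absolute constant $K$. Call $P=\phi(Q)$ a \emph{piece of level $n$}, and call $P^*=\phi(Q\setminus W)$ its \emph{gap}. By \eqref{tile},
\begin{equation}\label{piece}
\int_P h\circ F^n\,dA=\int_Q h\,|\phi'|^2\,dA\le2\pi K^2\int_{Q\setminus W}|\phi'|^2\,dA=2\pi K^2\area P^*.
\end{equation}

For each $n$ the pieces of level $n$ cover $Y$, and any two of them are equal or disjoint. Indeed, if two of them meet, then they come from the same tile. The two branches then agree near a point of that tile, and hence on all of it. In particular there are only countably many pieces.

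Gaps of different levels are disjoint too, because at a point of a gap of level $n$ the iterate $F^n$ is defined and $F^{n+1}$ is not. So all the gaps are pairwise disjoint, and they lie in $D(0,\rho+20)$. Summing \eqref{piece} over all pieces of all levels gives
\[
\sum_{n=1}^\infty\int_Y h\circ F^n\,dA\le2\pi K^2\area D(0,\rho+20),
\]
which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Since $f$ has finite order, $M(r,f)\le E^2(r)$ for large $r$. So for each $z\in\I(f)$ there is an $m$ with $|f^n(z)|\le E^{m+2n}(0)$ for all $n$. For large $n$ this gives
\[
\theta(|f^n(z)|)\ge\theta_0(|f^n(z)|)\ge\theta_0(E^{m+2n}(0)).
\]
The terms of \eqref{div} are non-increasing, so that series still diverges along any arithmetic progression. Thus the series in Theorem \ref{sum} diverges at \emph{every} point of $\I(f)$, and hence $\area\I(f)=0$.

Now let $f$ be hyperbolic. By Lebesgue's density theorem, it remains to show that no $z\in\J(f)\setminus\I(f)$ is a density point of $\J(f)$. The argument is standard; compare \cite{Sta}. Choose $n_k\to\infty$ with $f^{n_k}(z)\to a\in\J(f)$. The closure of $\bigcup_{n\ge0} f^n(S(f))$ is a compact subset of $\F(f)$, so it misses some disk $D(a,2\rho)$. For large $k$, let $\phi_k$ be the inverse branch of $f^{n_k}$ on this disk that takes $f^{n_k}(z)$ to $z$, and put $d_k=|\phi_k'(a)|$. As $\J(f)\ne\C$, the Julia set is nowhere dense, and there is a disk $V\subset D(a,\rho)\cap\F(f)$. Koebe's theorems give a constant $C$ such that, for large $k$,
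\[
D(z,d_k/C)\subset\phi_k(D(a,\rho))\subset D(z,Cd_k),\qquad\area\phi_k(V)\ge d_k^2/C.
\]
No subsequence of the iterates is bounded in a neighbourhood of a point of $\J(f)$, so the first inclusion forces $d_k\to0$. Since $\phi_k(V)\subset\F(f)$, the point $z$ is not a density point of $\J(f)$.
\end{proof}

\section{Construction of the example: proofs of Theorems \ref{general} and \ref{main}}

\begin{lemma}\label{product}
There is an absolute constant $c>0$ with the following property. For every sequence $(\delta_j)_{j\ge1}$ in $(0,1/2]$ there is a function $f\in\B$ of finite order such that, whenever $k\ge1$ and $4^k\le r<4^{k+1}$,
\begin{gather}
\log M(r,f)\le4\sqrt r\,\exp(\delta_1+\dots+\delta_k),\label{upper}\\
|f(re^{it})|<1\quad\text{for } |t|\le c\delta_k/10.\label{small}
\end{gather}
\end{lemma}

\begin{proof}
Put $s_0=1$ and, for $j\ge1$,
\[
s_j=(1+\delta_j)s_{j-1},\qquad m_j=\lceil2^j(s_j-s_{j-1})\rceil.
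\]
Then
\begin{equation}\label{sums}
m_k\ge2^{k-1}\delta_ks_k,\qquad\sum_{j\le k}\frac{m_j}{2^j}\le s_k,\qquad\sum_{j>k}\frac{m_j}{4^j}\le\frac{3s_k}{2^k}.
\end{equation}
The first inequality holds because $s_{k-1}\ge s_k/2$. The second follows by telescoping, as rounding up adds at most $\sum_j2^{-j}=s_0$. In particular $m_j\le2^js_j\le2^j(3/2)^{j-k}s_k$ for $j>k$, which gives the third.

Each function $\cos(2^{-j}\sqrt z)$ is entire and equals $1+O(4^{-j})$, uniformly on compact sets. So by \eqref{sums} the product
\[
f(z)=\prod_{j=1}^\infty\Big(\cos\frac{\sqrt z}{2^j}\Big)^{m_j}
\]
converges to an entire function. It is transcendental, since $f(0)=1$ and $f$ has infinitely many zeros.

Let $z=re^{it}$ with $4^k\le r<4^{k+1}$, and put $w=\sqrt r\,e^{it/2}$ and $y=|\im w|\le2^{k+1}$. We have
\[
\log|\cos(w/2^j)|\le\log\cosh(y/2^j)\le\min\Big\{\frac y{2^j},\,\frac{y^2}{2\cdot4^j}\Big\}.
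\]
Use the first bound in the minimum for $j\le k$ and the second for $j>k$. By \eqref{sums},
\begin{equation}\label{key}
\sum_{j=1}^\infty m_j\log^+|\cos(w/2^j)|\le ys_k+\frac{y^2}2\cdot\frac{3s_k}{2^k}\le4ys_k.
\end{equation}
Since $y\le\sqrt r$ and $s_k\le\exp(\delta_1+\dots+\delta_k)$, this proves \eqref{upper}. Since also $s_k\le2^k\le\sqrt r$, the order of $f$ is finite.

Because $|\cos|<1$ on $[1,2]$, there is a $c>0$ such that $|\cos u|\le e^{-c}$ for $1\le|u|\le2$ and $|\arg u|\le c$. If $|t|\le c\delta_k/10$, this applies to $u=w/2^k$, and moreover $y\le2^k|t|$. Treating the $k$-th factor separately and using \eqref{key} for the others, we get
\[
\log|f(z)|\le-cm_k+4ys_k\le2^kc\,\delta_ks_k\Big(-\frac12+\frac4{10}\Big)<0.
\]
This is \eqref{small}.

Finally, we check that $f\in\B$ by the argument used in \cite{Cui}. By Euler's product for the cosine, $f$ is a locally uniform limit of polynomials whose zeros are all positive. The theorems of Rolle and Hurwitz then show that all zeros of $f'$ lie in $[0,\infty)$, where $|f|\le1$. Thus the critical values are bounded. The asymptotic values are finite in number, as $f$ has finite order.
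\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Lemma \ref{product} with $\delta_j=\frac12\varepsilon(E^N(j))$. Let $r$ be large and $4^k\le r<4^{k+1}$, so that $k\le\log r$. We have $\delta_j\le\frac12$ for all $j$, and $\delta_j\le\frac12\varepsilon(r)$ for $j>\log^Nr$. Hence, by \eqref{eps},
\[
\delta_1+\dots+\delta_k\le\tfrac12\log^Nr+\tfrac12\varepsilon(r)\log r\le\varepsilon(r)\log r,
\]
and \eqref{upper} gives \eqref{growth}. Taking $r_0\ge1$, we see from \eqref{small} that
\[
\theta(r)\ge\frac{c\delta_k}5\ge\theta_0(r):=\frac c{10}\,\varepsilon(E^N(r)).
\]
This $\theta_0$ is non-increasing, and it satisfies \eqref{div} by \eqref{eps}. Theorem \ref{criterion} yields $\area\I(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\varepsilon(r)=1/\log\Phi(r)$ where $\Phi(r)\ge e$, and $\varepsilon(r)=1$ for smaller $r$. For large $x$ we have $E(x)\le E_\beta(E_\beta(x))$, so $\Phi(E(x))\le\lambda^2\Phi(x)$ by \eqref{schroeder}. Hence there is a $C$ with $\log\Phi(E^k(0))\le Ck$ for large $k$, and the series in \eqref{eps} diverges. Moreover, if $E^{k-1}(0)\le r<E^k(0)$ and $k$ is large, then
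\begin{equation}\label{slow}
\log\Phi(r)\le Ck\le E^{k-4}(0)\le\log\log\log r.
\end{equation}
So the second condition in \eqref{eps} holds with $N=2$, and Theorem \ref{general} applies.
\end{proof}

\begin{remark}\label{necessary}
The conclusion of Theorem \ref{general} fails if $\varepsilon(r_j)\log r_j\le1$ for some sequence $r_j\to\infty$. To see this, let $f\in\B$ satisfy \eqref{growth}, so that $\log M(r_j,f)=O(\sqrt{r_j})$. A function in $\B$ is bounded on a curve tending to $\infty$ \cite[Section 2]{EL}. Thus for large $C$ the function $g=f/C$ has minimum modulus at most $1$ on every circle about $0$. For such $g$, the Beurling--Nevanlinna estimate \cite[Chapter IV, \S5]{Nev} gives
\[
\log^+M(r,g)\le\frac4\pi\sqrt{r/r_j}\,\log^+M(r_j,g)\quad\text{for } r<r_j.
\]
Letting $j\to\infty$, we obtain $\log M(r,f)=O(\sqrt r)$. In view of \eqref{slow}, condition \eqref{ab} holds, and so $\area\I(f)>0$.

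This can happen for a smooth, positive, non-increasing $\varepsilon$ with $\sum_k\varepsilon(E^k(0))=\infty$ and $\varepsilon'(r)r\log r\to0$. Keep $\varepsilon$ equal to a constant $\varepsilon_j$ on an interval that contains at least $1/\varepsilon_j$ of the points $E^k(0)$ and ends at a large point $\sqrt{r_j}$. On $[\sqrt{r_j},r_j]$, lower it to $\varepsilon_{j+1}=1/\log r_j$, as a smooth function of $\log\log r$ with slope $O(\varepsilon_j)$, and repeat.

So \cite[Theorem 1.2]{Cui} needs an additional hypothesis. The argument indicated there uses that $\varepsilon$ decreases and that $\varepsilon(r)^4\log\log r\to\infty$. Theorem \ref{general} covers all such $\varepsilon$ for which the series diverges.
\end{remark}

\section{Functions of infinite order}

A different tiling gives an averaged form of the criterion. With $\theta_0=1/A$ and $N=2$, it contains \cite[Theorem 1.5]{Cui}.

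\begin{theorem}
Let $f\in\B$ and $N\in\mathbb N$, and let $\theta_0$ be non-increasing and satisfy \eqref{div}. If
\[
M(r,f)\le E^N(r)\qquad\text{and}\qquad\frac1{\log r}\int_{\sqrt r}^r\theta(t)\frac{dt}t\ge\theta_0(r)
\]
for large $r$, then $\area\I(f)=0$.
\end{theorem}

\begin{proof}
We repeat the proof of Theorem \ref{sum} with $h(w)=\theta_0(e^{2\re w})$ and with the tiles
\[
Q=[\ell,2\ell)\times[j\ell,(j+1)\ell),\qquad\ell\in\{2\pi,4\pi,8\pi,\dots\},\quad j\in\mathbb Z.
\]
In the definition of $X$ we replace $R+40$ by a sufficiently large constant, so that only tiles with large $\ell$ occur. For these,
\[
\area(Q\setminus W)\ge\frac\ell{2\pi}\int_\ell^{2\ell}\theta(e^x)\,dx\ge\frac{\ell^2}\pi\,\theta_0(e^{2\ell})\ge\frac1\pi\int_Qh\,dA,
\]
so \eqref{tile} still holds.

Let $\zeta_n\in Q$, and let $Q'$ be the concentric open square of side $3\ell/2$. By \eqref{contract} we have $|\psi_n'|\le8\pi/\ell$ in $Q'$, so $\psi_n(Q')\subset D(\zeta_{n-1},60)$. For $k<n$, the branch $\psi_k$ maps $D(\zeta_k,60)$ into $D(\zeta_{k-1},60)$. Thus $\phi$ maps $Q'$ univalently into $D(\zeta,60)$, and its distortion on $Q$ is bounded by an absolute constant.

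The rest of the proof is unchanged, and shows that $\sum_n\theta_0(|f^n(z)|^2)$, summed over large $n$, converges for almost every $z\in\I(f)$. But for each $z\in\I(f)$ there is an $m$ with $|f^n(z)|^2\le E^{m+Nn}(0)$ for all $n$. So this series diverges at every point of $\I(f)$, by \eqref{div}.
\end{proof}

\end{document}
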